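\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Planar torsion of order one and Giroux torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a closed contact $3$--manifold has planar $1$--torsion if and only if it has Giroux torsion. This answers a question of Wendl.
\end{abstract}

\subjclass[2020]{57K33, 53D10}
\keywords{Contact structure, Giroux torsion, planar torsion, open book}

\maketitle

\section{Introduction}

Let $\xi=\ker\alpha$ be a contact structure on a $3$--manifold, which we orient by $\alpha\wedge d\alpha$. One calls $\xi$ \emph{overtwisted} if some embedded disc is tangent to $\xi$ at every point of its boundary, and \emph{tight} otherwise. For $a<b$ we write $N[a,b]$ for the manifold $\R^2/\Z^2\times[a,b]$ with the contact structure
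\[
\ker(\cos z\,dx-\sin z\,dy),
\]
and we call the tori $\{z=\text{const}\}$ its \emph{levels}. A contact manifold \emph{has Giroux torsion} if it contains an embedded copy of $N[0,2\pi]$.

This notion comes from the work of Giroux \cite{Gi94,Gi00}, and it is central both to the coarse classification of tight contact structures \cite{CGH} and to the study of symplectic fillings. Gay \cite{Gay} proved that Giroux torsion rules out strong fillings. Ghiggini, Honda and Van Horn-Morris \cite{GHV} proved that it forces the Ozsv\'ath--Szab\'o contact invariant to vanish. When the levels separate, it rules out weak fillings too, by Ghiggini and Honda \cite{GH}.

Wendl \cite{We} placed these obstructions in an infinite hierarchy. For every $k\geq0$ he defined \emph{planar $k$--torsion} in terms of open books, and proved that it obstructs strong fillability. Its consequences for weak fillings and for symplectic field theory were developed in \cite{NW} and \cite{LW}. In \cite{We} it is shown that planar $0$--torsion is equivalent to overtwistedness and that Giroux torsion implies planar $1$--torsion. For every $k\geq2$ there are manifolds with planar $k$--torsion and no Giroux torsion \cite{We,Ma}. The introduction of \cite{We} leaves open whether such manifolds exist for $k=1$.

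Our purpose is to show that they do not: the level of order one in the hierarchy is exactly Giroux torsion. The difficulty is the following. A planar $1$--torsion domain typically contains a circle of annular pages, with a further family of pages on each side. In the usual model of the contact structure, the annuli and collars of the adjacent families contain $N[\epsilon,2\pi-\epsilon]$, with $\epsilon>0$ as small as we like. To reach $\epsilon=0$ one wants curves parallel to the boundary of the adjacent pages to be Legendrian. If these pages have no other boundary components, Stokes' theorem forbids this as long as $d\alpha$ is positive on them. We therefore give up the positivity of $d\alpha$. A page of positive genus carries a closed $1$--form which rotates as the page moves round the circle, and this rotation provides the missing area. The proof is elementary and imposes no condition on the monodromies.

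The ingredients have several precedents. When the page has a spare boundary component, a neighbourhood of a binding circle can be thickened to the slope of the page by a choice of Liouville form; compare Baldwin and Etnyre \cite{BE}. For circle bundles, Giroux \cite{Gi01} showed that genus allows one to exceed the bound given by Stokes' theorem. For punctured surface bundles, boundary slopes on both sides of the slope of the page occur in the foliations of Roberts \cite{Ro}, which Honda, Kazez and Mati\'c \cite{HKM} related to open books. Our rotating forms are modelled on the perturbations of the fibration of $T^3$ in \cite{Gi94}; see also \cite{ET}.

\section{Statement of results}

Put $S^1=\R/\Z$. Let $P$ be a compact connected oriented surface with nonempty boundary, and let $\psi$ be a diffeomorphism of $P$ which is the identity near $\partial P$. The mapping torus
\[
X=P\times\R\,/\,(p,\phi+1)\sim(\psi(p),\phi)
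\]
will be called a \emph{block}, and the surfaces $\{\phi=\text{const}\}$ its \emph{pages}. Near each component of $\partial P$ we fix oriented coordinates $(s,\theta)$, where $\theta\in S^1$, $s\leq2$, and the boundary is $\{s=2\}$. We put $\rho=2-s$. Each boundary torus of $X$ then has coordinates $(\theta,\phi)$, and its $\phi$--circles are called \emph{meridians}.

\begin{dfn}
A \emph{summed open book} is a connected $3$--manifold $M$ assembled from finitely many blocks, each of whose boundary tori is treated in one of three ways.
\begin{enumerate}
\item Its meridians are collapsed to points. This gives a \emph{binding circle}, around which $(\rho,\phi)$ are polar coordinates.
\item It is glued to another boundary torus by $(\theta,\phi)\mapsto(\theta,-\phi)$. This gives an \emph{interface torus}, across which the coordinates $(\theta,\rho,\phi)$ of one side are continued by the functions $(\theta,-\rho,-\phi)$ of the other.
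\item It is left as a component of $\partial M$.
\end{enumerate}
A \emph{Giroux form} is a positive contact form on $M$ with two properties. Its Reeb field is positively transverse to the interiors of the pages and positively tangent to their boundaries. The characteristic foliations of the interface tori and of $\partial M$ consist of closed curves homologous to the meridians. The kernel of a Giroux form is said to be \emph{supported} by the summed open book.
\end{dfn}

These are the blown up summed open books of \cite{We}, where the blocks appear as irreducible subdomains. A summed open book is \emph{symmetric} if it has exactly two blocks, their pages are diffeomorphic, and every boundary torus of either block is glued to a boundary torus of the other.

\begin{dfn}[\cite{We}]
A \emph{planar $k$--torsion domain} is a contact manifold $(M,\xi)$ supported by a summed open book which is not symmetric and has at least two blocks. One block, the \emph{planar piece}, is required to be disjoint from $\partial M$ and to have pages of genus zero with $k+1$ boundary components. A contact manifold \emph{has planar $k$--torsion} if such a domain embeds in it.
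\end{dfn}

We use this original definition throughout. The wider notion later introduced through spinal open books \cite{LVW} is not considered here.

\begin{theorem}\label{main}
A closed contact $3$--manifold $(Y,\xi)$ has planar $1$--torsion if and only if it has Giroux torsion. More precisely, for any subset $H\subset H^2(Y;\R)$ the following are equivalent:
\begin{enumerate}
\item $Y$ contains a planar $1$--torsion domain such that all classes in $H$ vanish on each interface torus of the planar piece;
\item $Y$ contains a copy of $N[0,2\pi]$ such that all classes in $H$ vanish on its levels.
\end{enumerate}
\end{theorem}

The homological condition in (1) is the one under which planar torsion obstructs weak fillings \cite{NW}. With $H=H^2(Y;\R)$, the theorem says that fully separating planar $1$--torsion is equivalent to Giroux torsion along a separating torus.

The implication from (2) to (1) is due to Wendl. The converse comes from a local statement.

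\begin{theorem}\label{local}
Let $(M,\xi)$ be a tight planar $1$--torsion domain. Then its planar piece is bounded by two interface tori, and the interior of $M$ contains a copy of $N[0,2\pi]$ whose levels are isotopic to them.
\end{theorem}

The construction works for any number of consecutive annular blocks. A \emph{chain of length $m\geq0$} in a summed open book consists of distinct interface tori $T_0,\dots,T_m$ and blocks $A_1,\dots,A_m$ with annular pages, such that $A_i$ is bounded by $T_{i-1}$ and $T_i$. Its \emph{end blocks} $X_-$ and $X_+$ are the blocks on the remaining sides of $T_0$ and $T_m$. They may coincide.

\begin{theorem}\label{chain}
Let $(M,\xi)$ be supported by a summed open book containing a chain of length $m$. Suppose that
\begin{itemize}
\item the page of neither end block is a disc;
\item if $X_-=X_+$, the page of this block is not an annulus.
\end{itemize}
Then the interior of $M$ contains a copy of $N[0,(m+1)\pi]$ whose levels are isotopic to $T_0$.
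\end{theorem}

We shall recognise these copies by counting zeros.

\begin{lemma}\label{layer}
Let $\alpha=F(u)\,d\phi+G(u)\,d\theta$ be a contact form on $[u_0,u_1]\times S^1\times S^1$. Suppose that $G=\alpha(\partial_\theta)$ vanishes at $u_0$, at $u_1$, and at exactly $m$ other points. Then this contact manifold is $N[0,(m+1)\pi]$, and its levels are the tori $\{u=\mathrm{const}\}$.
\end{lemma}

\begin{proof}
Write $(F,G)=r(\cos z,\sin z)$ with $r>0$. The contact condition says that $z'\neq0$. After changing the signs of $\phi$ and $\theta$ if necessary, we may assume that $z(u_0)=0$ and $z'>0$. The zeros of $G$ are the points where $z\in\pi\Z$, so $z(u_1)=(m+1)\pi$. Now use the coordinates $(x,y,z)=(\phi,-\theta,z(u))$.
\end{proof}

\section{Contact structures on summed open books}

This section contains the existence theorem of Thurston and Winkelnkemper \cite{TW} and the uniqueness theorem of Giroux \cite{Gi02}, in the setting of \cite{We}. We include the proofs because we need the formulas.

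\subsection{Periodic families of forms}

Fix a block $X$ with page $P$ and monodromy $\psi$. A smooth family $\beta_\phi$, $\phi\in\R$, of forms on $P$ is \emph{periodic} if $\beta_{\phi+1}=\psi^*\beta_\phi$. Such a family defines a form on $X$. We write $\dot\beta_\phi$ for the derivative in $\phi$, and $d\beta_\phi$ for the exterior derivative on $P$. If $\beta_\phi$ is a periodic family of $1$--forms and $\alpha=d\phi+\beta_\phi$, then
\begin{equation}\label{contact}
\alpha\wedge d\alpha=d\phi\wedge\bigl(d\beta_\phi+\dot\beta_\phi\wedge\beta_\phi\bigr).
\end{equation}

For $c<2$, a \emph{$c$--collar} of a component of $\partial P$ is a collar $[c,2]\times S^1$ on a neighbourhood of which $\psi$ is the identity and the coordinates $(s,\theta)$ are defined. We are free to reparametrise $s$ away from $\partial P$, so any sufficiently thin collar can be made into a $c$--collar.

\begin{lemma}\label{stokes}
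Choose disjoint $c_j$--collars, one for each component of $\partial P$. Let $\nu_\phi$ be a periodic family of $2$--forms which vanish near the collars and satisfy
\[
\sum_j c_j+\int_P\nu_\phi>0\qquad\text{for all }\phi.
\]
Then there is a periodic family of $1$--forms $\sigma_\phi$ such that $\sigma_\phi=s\,d\theta$ on the collars and $d\sigma_\phi+\nu_\phi>0$ on $P$.
\end{lemma}

\begin{proof}
Let $\mathcal C_\phi$ be the convex set of $1$--forms $\sigma$ which equal $s\,d\theta$ on the collars and satisfy $d\sigma+\nu_\phi>0$. We first show that it is nonempty. Let $P'$ be the closure of the complement of the collars. Choose a $1$--form $\sigma'$ on $P$ equal to $s\,d\theta$ near the collars. By the hypothesis, there is an area form $\omega$ on $P$, equal to $ds\wedge d\theta$ near the collars, with
\[
\int_{P'}\omega=\sum_jc_j+\int_P\nu_\phi.
\]
The form $\omega-\nu_\phi-d\sigma'$ has compact support in the interior of the connected surface $P'$. Its integral is zero, because $\int_{P'}d\sigma'=\sum_jc_j$. Hence it equals $d\sigma''$ for some $\sigma''$ with compact support in the interior of $P'$, and $\sigma'+\sigma''\in\mathcal C_\phi$.

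An element of $\mathcal C_{\phi_0}$ belongs to $\mathcal C_\phi$ for all $\phi$ near $\phi_0$. A partition of unity on $\R$ therefore gives a smooth family $\tau_\phi\in\mathcal C_\phi$. Choose a smooth compactly supported function $\kappa\geq0$ with $\sum_{n\in\Z}\kappa(\phi+n)=1$, and put
\[
\sigma_\phi=\sum_{n\in\Z}\kappa(\phi+n)\,(\psi^{-n})^*\tau_{\phi+n}.
\]
This family is periodic, and it lies in $\mathcal C_\phi$ because $\psi^*\mathcal C_\phi=\mathcal C_{\phi+1}$.
\end{proof}

\subsection{The model}

For each boundary torus of each block, fix smooth functions $f,g$ on $[0,2]$ such that
\begin{itemize}
\item $f=1$ and $g=s$ on $[0,1]$;
\item $f>0$, $f'\leq0$ and $g'>0$ on $[0,2)$;
\item near $s=2$ we have $g=2-\rho^2$, while $f=\rho^2$ if the torus is collapsed and $f=\rho$ otherwise.
\end{itemize}
In each page choose disjoint $\frac12$--collars of the boundary components. Lemma \ref{stokes} with $\nu_\phi=0$ provides a periodic family $\lambda_\phi$ with $d\lambda_\phi>0$ which equals $s\,d\theta$ on the collars. Given any such families and $\delta>0$, define
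\begin{equation}\label{model}
\alpha_\delta=
\begin{cases}
f(s)\,d\phi+\delta^2g(s)\,d\theta&\text{over the collars},\\
d\phi+\delta^2\lambda_\phi&\text{elsewhere}.
\end{cases}
\end{equation}
This is a smooth form on $M$. Indeed it equals $\rho^2d\phi+\delta^2(2-\rho^2)\,d\theta$ near a binding circle, and $\rho\,d\phi+\delta^2(2-\rho^2)\,d\theta$ on both sides of an interface torus.

\begin{lemma}\label{unique}
For all sufficiently small $\delta>0$ the form $\alpha_\delta$ is a Giroux form, and every supported contact structure is isotopic to $\ker\alpha_\delta$.
\end{lemma}

\begin{proof}
Away from the collars, $\alpha_\delta$ is contact for small $\delta$ by \eqref{contact}, and $d\alpha_\delta$ is positive on the pages. Over the collars,
\[
\alpha_\delta\wedge d\alpha_\delta=\delta^2(fg'-gf')\,ds\wedge d\theta\wedge d\phi,
\]
and the Reeb field is directed by $\delta^2g'\partial_\phi-f'\partial_\theta$. The first assertion follows from these formulas and from the expressions for $\alpha_\delta$ near $\rho=0$.

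Now let $\alpha_0$ and $\alpha_1$ be any two Giroux forms. Along the binding, the interface and $\partial M$ we have $\alpha_i(\partial_\theta)>0$. In particular, the characteristic leaves on a component of $\partial M$ are graphs of functions $\theta(\phi)$ of degree zero. They can be straightened by an isotopy of $M$ which preserves every page and is supported near $\partial M$. So we may assume that both forms restrict to positive multiples of $d\theta$ on $\partial M$.

Choose collars so thin that $\alpha_0(\partial_\theta)$ and $\alpha_1(\partial_\theta)$ are positive over them. Let $\eta$ be equal to $d\phi$ outside these collars and to $h(s)\,d\phi$ over them, where $h$ is nonincreasing, equals $1$ near the inner edge, and equals $f$ near $s=2$. Then $\eta$ is a smooth form on $M$ with $\eta\wedge d\eta=0$. Hence for any $1$--form $\alpha$,
\[
(\alpha+K\eta)\wedge d(\alpha+K\eta)=\alpha\wedge d\alpha+KQ(\alpha),
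\qquad Q(\alpha)=\eta\wedge d\alpha+\alpha\wedge d\eta.
\]
Both terms of $Q(\alpha_i)$ are nonnegative. The first is positive in the interior of each block, and the second is positive along the binding, the interface and $\partial M$. Thus $Q(\alpha_i)>0$, and $\alpha_i+K\eta$ is contact for every $K\geq0$. Since $Q$ is linear, the forms $(1-t)\alpha_0+t\alpha_1+K\eta$, $t\in[0,1]$, are all contact when $K$ is large.

We have joined $\alpha_0$ to $\alpha_1$ by a path of contact forms which all induce the same characteristic foliation on $\partial M$. The vector field in Gray's theorem is then tangent to $\partial M$, and its flow is the required isotopy.
\end{proof}

\subsection{Annular blocks}

Suppose that the page is an annulus. We identify it with $[-2,2]\times S^1$ in such a way that the boundary coordinates are $(s,\theta)$ at one end and $(-s,-\theta)$ at the other. An isotopy of the monodromy relative to a neighbourhood of the boundary does not change the block. So we may assume that
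\[
\psi(s,\theta)=(s,\theta+k\chi(s)),
\]
where $k\in\Z$, $\chi=0$ for $s\leq-\frac14$ and $\chi=1$ for $s\geq\frac14$. We take $\{|s|\geq\frac12\}$ as the collars and put
\[
\lambda_\phi=s\bigl(d\theta+k\phi\chi'(s)\,ds\bigr).
\]
This family is periodic, and $d\lambda_\phi=ds\wedge d\theta$.

The function $\vartheta=\theta+k\chi(s)\phi$ is well defined on the block, and $(s,\vartheta,\phi)$ identifies the block with $[-2,2]\times S^1\times S^1$. Let $\hat f$ and $\hat g$ be equal to $f(s)$ and $g(s)$ for $s\geq0$, and to $f(-s)$ and $-g(-s)$ for $s\leq0$, using the functions chosen for the corresponding end. Then \eqref{model} becomes
\begin{equation}\label{annular}
\alpha_\delta=\bigl(\hat f-k\delta^2\chi\hat g\bigr)\,d\phi+\delta^2\hat g\,d\vartheta.
\end{equation}
We call this the \emph{invariant model} of an annular block. It has the following properties.
\begin{enumerate}
\item[(A1)] Its coefficients depend only on $s$, and it has no $ds$ term.
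\item[(A2)] Near either end, $(\vartheta,\phi)$ differs from the angular coordinates of the boundary torus by an element of $GL(2,\Z)$ which takes $\partial_\vartheta$ to $\pm\partial_\theta$.
\item[(A3)] The function $\alpha_\delta(\partial_\vartheta)$ vanishes only on the \emph{middle torus} $\{s=0\}$, and there $\alpha_\delta=d\phi$.
\end{enumerate}

\section{Thickening the boundary tori of a block}

In the model \eqref{model} the expression $f\,d\phi+\delta^2g\,d\theta$ holds for $s\geq\frac12$. We want it to hold down to $s=0$, where the $\theta$--circles become Legendrian.

\subsection{Rotating closed forms}

\begin{lemma}\label{rotate}
Suppose that $P$ has positive genus, and fix disjoint collars as in Lemma \ref{stokes}. Then there is a periodic family $a_\phi$ of closed $1$--forms, vanishing near the collars, such that
\[
\int_P\dot a_\phi\wedge a_\phi>0\qquad\text{for all }\phi.
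\]
\end{lemma}

\begin{proof}
Let $V$ be the space of closed $1$--forms which vanish near the collars, with the skew pairing $\langle b,c\rangle=\int_Pb\wedge c$. Both $V$ and the pairing are preserved by $\psi^*$. Forms dual to two simple closed curves which meet once give $b,c\in V$ with $\langle b,c\rangle=1$.

Let $W$ be the span of $b,c,\psi^*b,\psi^*c$, and let $U\subset W\times W$ be the open set of pairs with positive pairing. The first projection maps $U$ onto the complement of the radical of $W$, and its fibres are open half-spaces. The radical has codimension at least two, so $U$ is connected. Choose a smooth path $(b_\phi,c_\phi)$, $\phi\in[0,1]$, in $U$ from $(b,c)$ to $(\psi^*b,\psi^*c)$ which is constant near its ends, and extend it to a pair of periodic families. The function $\langle b_\phi,c_\phi\rangle$ is positive and has period one.

For a positive integer $n$, the family
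\[
a_\phi=\cos(2\pi n\phi)\,b_\phi-\sin(2\pi n\phi)\,c_\phi
\]
is periodic and satisfies
\[
\langle\dot a_\phi,a_\phi\rangle
=2\pi n\,\langle b_\phi,c_\phi\rangle
+\bigl\langle\cos(2\pi n\phi)\,\dot b_\phi-\sin(2\pi n\phi)\,\dot c_\phi,\ a_\phi\bigr\rangle.
\]
The last term is bounded independently of $n$ and $\phi$, so it suffices to take $n$ large.
\end{proof}

\subsection{The deformation}

Let $M$ be a summed open book. Mark some of the boundary tori of its blocks; the two sides of an interface torus count as different tori here. We call the marking \emph{admissible} if every block whose page has genus zero has at least one unmarked boundary torus.

Choose disjoint collars: a $0$--collar for each marked torus and a $\frac12$--collar for each unmarked one. Use their parts $\{s\geq\frac12\}$ to build a model $\alpha_\delta$ as in \eqref{model}.

\begin{prop}\label{thicken}
If the marking is admissible, then for all sufficiently small $\delta>0$ there is a contact form $\alpha$ on $M$ such that
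\begin{enumerate}
\item $\ker\alpha$ is isotopic to every supported contact structure;
\item $\alpha=f(s)\,d\phi+\delta^2g(s)\,d\theta$ over the whole $0$--collar of each marked torus;
\item $\alpha=\alpha_\delta$ on each block with no marked torus.
\end{enumerate}
\end{prop}

\begin{proof}
Consider a block with at least one marked torus. If it also has an unmarked torus, put $a_\phi=0$. Otherwise its page has positive genus, and we take $a_\phi$ from Lemma \ref{rotate}. In both cases Lemma \ref{stokes} applies to the chosen collars and to $\nu_\phi=\dot a_\phi\wedge a_\phi$. In the first case $\sum_jc_j\geq\frac12$ and $\nu_\phi=0$, and in the second $\sum_jc_j=0$ and $\int_P\nu_\phi>0$. We obtain a periodic family $\sigma_\phi$, equal to $s\,d\theta$ on all the chosen collars, with
\[
d\sigma_\phi+\dot a_\phi\wedge a_\phi>0.
\]

We now omit the subscript $\phi$. For $r\in[0,1]$ put
\[
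\tau^r=r^2\sigma+(1-r^2)\lambda,\qquad\beta^r=r\delta\,a+\delta^2\tau^r.
\]
On the collars $\{s\geq\frac12\}$ we have $\beta^r=\delta^2s\,d\theta$ for every $r$. We can therefore define a smooth form $\alpha^r$ on $M$ by replacing $d\phi+\delta^2\lambda$ with $d\phi+\beta^r$ in \eqref{model}, in each block with a marked torus. Then $\alpha^0=\alpha_\delta$. Since $a$ is closed,
\begin{align*}
d\beta^r+\dot\beta^r\wedge\beta^r
={}&\delta^2\bigl(r^2(d\sigma+\dot a\wedge a)+(1-r^2)\,d\lambda\bigr)\\
&+\delta^3r\bigl(\dot a\wedge\tau^r+\dot\tau^r\wedge a\bigr)
+\delta^4\,\dot\tau^r\wedge\tau^r.
\end{align*}
The coefficient of $\delta^2$ is positive for every $r\in[0,1]$, none of the three coefficients depends on $\delta$, and the blocks are compact. By \eqref{contact}, all the forms $\alpha^r$ are contact once $\delta$ is small enough.

The path $\alpha^r$ is constant near $\partial M$. By Gray's theorem $\ker\alpha^1$ is isotopic to $\ker\alpha_\delta$, and Lemma \ref{unique} gives (1) for $\alpha=\alpha^1$. On a marked $0$--collar we have $a=0$ and $\sigma=s\,d\theta$, which gives (2). Property (3) holds by construction.
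\end{proof}

\section{Planar torsion domains of order one}

\subsection{Chains of annular blocks}

\begin{proof}[Proof of Theorem \ref{chain}]
Mark the two boundary tori by which the end blocks are attached to the chain, and no others. If $X_-\neq X_+$, each end block has one marked torus and its page is not a disc. If $X_-=X_+$, this block has two marked tori and its page is not an annulus. So the marking is admissible. Use the invariant model on $A_1,\dots,A_m$, and let $\alpha$ be given by Proposition \ref{thicken}. It is enough to prove the theorem for $\ker\alpha$.

Let $L$ be the union of $A_1,\dots,A_m$ and the parts of the end blocks over the two marked $0$--collars. It is a thickened torus embedded in the interior of $M$. By (A2) and the rule for gluing blocks, the angular coordinates of adjacent pieces of $L$ differ by elements of $GL(2,\Z)$ which preserve $\partial_\theta$ up to sign. Hence the coordinates $(\theta,\phi)$ of the first collar extend to coordinates $(u,\theta,\phi)$ on $L$. By (A1) and Proposition \ref{thicken},
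\[
\alpha|_L=F(u)\,d\phi+G(u)\,d\theta.
\]
Over each of the two collars $G=\pm\delta^2g(s)$, which vanishes only at $s=0$, that is, on $\partial L$. By (A3), $G$ has exactly one zero in each $A_i$. Lemma \ref{layer} shows that $L$ is a copy of $N[0,(m+1)\pi]$, and $T_0$ is one of its levels.
\end{proof}

The simplest examples in which genus is needed are products.

\begin{cor}
Let $\Sigma$ be a closed connected oriented surface of genus at least two, and let $\xi$ be an $S^1$--invariant contact structure on $\Sigma\times S^1$ whose dividing set $\Gamma\subset\Sigma$ has no contractible component. If $n\geq1$ components of $\Gamma$ are isotopic to one another, then $\xi$ contains $N[0,n\pi]$. In particular, $\xi$ has Giroux torsion when $\Gamma$ consists of just two parallel curves.
\end{cor}

\begin{proof}
As explained in \cite{We}, $\xi$ is supported by a summed open book with interface $\Gamma\times S^1$, whose pages are the components of $\Sigma$ cut along $\Gamma$. Taking $n$ consecutive parallel components gives a chain of length $n-1$. No page is a disc. If a single annular block closed up the chain, $\Sigma$ would be a torus. So Theorem \ref{chain} applies.
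\end{proof}

\begin{rem}
The second hypothesis of Theorem \ref{chain} cannot be dropped. Two annular blocks with trivial monodromy, glued along both ends, support the Stein fillable contact structure on $T^3$, which has no Giroux torsion by \cite{Gay}.
\end{rem}

\subsection{The overtwisted cases}

\begin{lemma}\label{ot}
Let $(M,\xi)$ be supported by a summed open book in which an annular block $A$ is glued to a different block $X$ along an interface torus $T$. If the page of $X$ is a disc, or if the other boundary torus of $A$ is collapsed to a binding circle, then $\xi$ is overtwisted.
\end{lemma}

\begin{proof}
Use the invariant model on $A$. Suppose first that the page of $X$ is a disc. By Lemma \ref{unique} we may assume that $\xi=\ker\alpha_\delta$. A page of $X$ continues smoothly across $T$ into a page of $A$. Cutting this surface at the middle torus of $A$ gives an embedded disc. Along its boundary $\xi=\ker d\phi$ by (A3), and this is also the tangent plane of the disc. So $\xi$ is overtwisted.

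Suppose now that the page of $X$ is not a disc and that $A$ contains a binding circle. Mark only the side of $T$ which belongs to $X$. This marking is admissible, so we may assume that $\xi=\ker\alpha$ with $\alpha$ as in Proposition \ref{thicken}. The union of $A$ and the part of $X$ over the marked $0$--collar is a solid torus $S$, whose core is the binding circle.

Extend the angular coordinates $(\theta,\phi)$ of the collapsed torus over the complement of the core in $S$, as in the proof of Theorem \ref{chain}. The surfaces $\{\theta=\text{const}\}$ are then meridian discs of $S$, and $\alpha=F(u)\,d\phi+G(u)\,d\theta$. The function $G$ vanishes on $\partial S$ and on the middle torus of $A$. Between these two tori the vector $(F,G)$ turns through an angle $\pi$, so $F$ vanishes on some intermediate torus. Cut a meridian disc at that torus. Along the boundary of the resulting disc $\xi=\ker d\theta$, which is its tangent plane. So $\xi$ is overtwisted.
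\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
The planar piece $A$ is an annular block, and neither of its boundary tori lies in $\partial M$. Since $M$ is connected and has another block, one of these tori is glued to a block different from $A$. By Lemma \ref{ot} the second torus is not collapsed, so it too is glued to a block different from $A$. Thus $A$ forms a chain of length one.

By Lemma \ref{ot} again, the page of neither end block is a disc. If the end blocks were one and the same annular block, then $M$ would consist of two annular blocks glued along both ends, and would be symmetric. This is excluded by the definition of a planar torsion domain. Theorem \ref{chain} with $m=1$ completes the proof.
\end{proof}

\subsection{Closed manifolds}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $Y$ is connected. Suppose that (1) holds. If $\xi$ is tight, then (2) follows from Theorem \ref{local}. If $\xi$ is overtwisted, perform a full Lutz twist along a transverse knot. The new contact structure is overtwisted, is homotopic to $\xi$ as a plane field, and contains a copy of $N[0,2\pi]$ whose levels bound solid tori; see \cite[Chapter 4]{Ge}. Homotopic overtwisted contact structures on a closed $3$--manifold are isotopic \cite{El}, so (2) holds in this case too.

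For completeness we also prove Wendl's implication from (2) to (1), keeping track of the tori. Any contact embedding of $N[0,2\pi]$ in $Y$ extends to $N[-\epsilon,2\pi+\epsilon]$ for some $\epsilon>0$. To see this, extend it smoothly and rescale the pulled-back contact form so that it is standard on $N[0,2\pi]$. Near $N[0,2\pi]$ the linear path to the standard form consists of contact forms. Its Gray vector field vanishes on $N[0,2\pi]$, so the flow corrects the extension on a neighbourhood.

Now take three annular blocks with their invariant models. Give the first the twisting parameter $0$, and give the other two a parameter $k<0$. Glue each of these two, along its end $s=-2$, to one end of the first, and leave their ends $s=2$ as boundary. The result $D$ has nonempty boundary, so it is not symmetric. It is a planar $1$--torsion domain whose planar piece is the first block.

The coordinates $(\vartheta,\phi)$ of the three blocks agree up to sign. By (A3) and Lemma \ref{layer}, the part of $D$ between the middle tori of the two outer blocks is $N[0,2\pi]$. In an outer block, as $s$ goes from $0$ to $2$, the coefficient vector in \eqref{annular} moves in the upper half-plane from $(1,0)$ to $2\delta^2(|k|,1)$. Hence $D$ is $N[-\epsilon',2\pi+\epsilon']$ with $\epsilon'=\arctan(1/|k|)$, and its interface tori are levels. For $|k|$ large we have $\epsilon'<\epsilon$. Then $D$ embeds in $Y$ with its interface tori among the levels of the given copy of $N[0,2\pi]$, which proves (1).
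\end{proof}

\end{document}
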